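# A short proof of the asymptotics of compacted binary trees of bounded right height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genitrini, Gittenberger, Kauers and Wallner determined the asymptotic numbers of relaxed and of compacted binary trees of right height at most $k$. Their proof is a singularity analysis of two recursively defined families of differential equations. We give a short elementary proof of both results at once. The count is an entry of a product of explicit $(k+1)\times(k+1)$ matrices that converge to a stochastic matrix. The critical exponent is then an average over a stationary Markov chain: it is minus the mean level of a node for relaxed trees, and for compacted trees one also subtracts the frequency of nodes with two pointers.

## 1. Introduction

### Definitions

A *binary tree* is a rooted plane tree in which every vertex has $0$ or $2$ children. Its *size* $n$ is its number of internal vertices. List the vertices in postorder (left subtree, right subtree, root), so that the leftmost leaf comes first. Call this leaf and the internal vertices *nodes*, and number them $0,1,\dots,n$ in postorder. Call the other $n$ leaves *pointers*.

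The *level* of a vertex is the number of right edges on the path to it from the root. The *right height* is the largest level of a node.

A *relaxed tree* is a binary tree together with a choice, for each pointer, of a *target* node that precedes it in postorder. For a node $j\ge1$, let $\sigma_j\in\{0,\dots,j-1\}^2$ be its ordered pair of children, with pointers replaced by their targets.

Each node $j$ *unfolds* to a binary tree $T_j$. The tree $T_0$ is a single leaf, and if $\sigma_j=(a,b)$ then $T_j$ has left subtree $T_a$ and right subtree $T_b$. A relaxed tree is *compacted* if $T_0,\dots,T_n$ are pairwise distinct. These are exactly the graphs obtained from binary trees by storing each repeated subtree only once (see Remark 3).

Let $r_{k,n}$ and $c_{k,n}$ be the numbers of relaxed and of compacted trees of size $n$ and right height at most $k$.

**Theorem.** *Fix $k\ge0$ and put*
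$$
\theta=\frac{\pi}{k+3},\qquad \lambda=4\cos^2\theta,\qquad
\chi=\frac1{k+3}+\Bigl(\frac14-\frac1{k+3}\Bigr)\frac1{\cos^2\theta}.
$$
*There are constants $\gamma_k,\kappa_k>0$ such that, as $n\to\infty$,*
$$
r_{k,n}=\gamma_k\,n!\,\lambda^n\,n^{-k/2}\bigl(1+O(1/n)\bigr),\qquad
c_{k,n}=\kappa_k\,n!\,\lambda^n\,n^{-k/2-\chi}\bigl(1+O(1/n)\bigr).
$$

### Previous work

With $o(1)$ in place of $O(1/n)$, this is the main result of Genitrini, Gittenberger, Kauers and Wallner [7, Theorems 3.3 and 3.4]. To my knowledge, theirs is the only previous proof for general $k$. They develop a calculus of exponential generating functions for these graphs and use it to construct, recursively in $k$, differential operators of orders $k$ and $k+1$. They then express the two leading coefficients of each operator through Chebyshev polynomials, determine a basis of solutions at the dominant regular singularity, and apply singularity analysis.

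Wallner [8] proved the special case $r_{1,n}=(2n-1)!!$ bijectively. Elvey Price, Fang and Wallner [6] counted trees of unrestricted right height up to a bounded factor. They encode the trees by decorated Dyck paths, as did Callan [3]. They note that bounded right height corresponds to paths in a strip [6, Remark 2.7], but they quote the theorem above from [7].

### What is new

The contribution is the proof, which has three steps.

1. An exact formula writes the count as a weighted sum over sequences of levels (Section 2).
2. A contraction argument gives the asymptotics of a Markov chain perturbed by $O(1/n)$ at time $n$ (Section 3).
3. One symmetry and one trigonometric sum give the exponents $k/2$ and $\chi$ (Section 4).

The proof treats both families together and is self-contained. It uses no generating functions, differential equations, complex analysis or computer algebra. It also gives the error term directly and explains what the exponents mean.

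Several ingredients are known, and each is proved here in the form needed. The level sequence is a form of the path encoding of [3, 6]. The observation that only nodes with two pointers can violate uniqueness, with the count of the forbidden choices, is from [7, Sections 4 and 5]. Lemma 2 is an elementary case of the theory of perturbed linear recurrences (compare [1, 2]), and its proof uses Doeblin's contraction argument [5]. The use of sines to count trees of bounded height is classical [4].

**Notation.** We put $S=\{0,\dots,k\}$ and write $[E]$ for $1$ if $E$ holds and $0$ otherwise. Implied constants may depend on $k$. For relaxed trees set $\varepsilon=0$ and $t_n=r_{k,n}$. For compacted trees set $\varepsilon=1$ and $t_n=c_{k,n}$.

## 2. An exact formula

**Lemma 1.** *We have*
$$
t_n=n!\sum_h\ \prod_{j=1}^n\Bigl(\frac j{j+1}\Bigr)^{h_j}\Bigl(1-\varepsilon\,[h_j>h_{j-1}]\,\frac{j-1}{j^2}\Bigr),\tag{1}
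$$
*where the sum is over all $h_0,\dots,h_n\in S$ with $h_0=h_n=0$ and $h_j\ge h_{j-1}-1$ for $1\le j\le n$.*

**Proof.** *The underlying tree.* Read a binary tree in postorder with a stack. A leaf is pushed, and an internal vertex pops its two children and is then pushed. So a leaf raises the stack size by $1$ and an internal vertex lowers it by $1$. This is postfix notation: binary trees correspond bijectively to the words in the letters "leaf" and "internal" for which the stack size is positive after every letter and ends at $1$.

Just after a vertex $x$ is pushed, the entries below it are the left children of those ancestors at which the path to $x$ turns right. The stack size is therefore the level of $x$ plus one. Hence, if $h_j$ is the level of node $j$, the number of pointers read between nodes $j-1$ and $j$ is
$$
d_j=h_j-h_{j-1}+1\ge0 .
$$
Conversely, any sequence $h$ as in the statement gives numbers $d_j\ge0$ that spell out a valid word. So these sequences correspond bijectively to the binary trees of size $n$ and right height at most $k$.

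*The targets.* Fix $h$ and choose the targets in stages $j=1,\dots,n$. At stage $j$, each of the $d_j$ pointers between nodes $j-1$ and $j$ receives a target in $\{0,\dots,j-1\}$. There are $j^{d_j}$ choices, and after this stage $\sigma_1,\dots,\sigma_j$ are determined.

The result is compacted if and only if $\sigma_1,\dots,\sigma_n$ are distinct. Indeed, equal pairs give equal unfoldings. Conversely, suppose $T_i=T_j$ with $i<j$ and $j$ minimal. Then $i\ge1$, and $\sigma_i=\sigma_j$ because $T_0,\dots,T_{j-1}$ are distinct.

So in the compacted case, at stage $j$ the pair $\sigma_j$ must avoid the $j-1$ distinct pairs $\sigma_1,\dots,\sigma_{j-1}$, which lie in $\{0,\dots,j-2\}^2$. There are two cases.

- If $d_j\le1$, then node $j-1$ is one of the two entries popped by node $j$. It occurs in $\sigma_j$, so no choice is excluded.
- If $d_j\ge2$, that is, if $h_j>h_{j-1}$, then $\sigma_j$ is the pair of targets of the last two pointers of this stage. Exactly a fraction $(j-1)/j^2$ of the choices is excluded.

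For either value of $\varepsilon$, and whatever the earlier choices were, stage $j$ thus offers
$$
j^{d_j}\Bigl(1-\varepsilon\,[h_j>h_{j-1}]\,\frac{j-1}{j^2}\Bigr)
$$
choices. Finally, since $h_0=h_n=0$,
$$
\prod_{j=1}^n j^{\,h_j-h_{j-1}+1}=n!\prod_{j=1}^n\Bigl(\frac j{j+1}\Bigr)^{h_j}.\qquad\blacksquare
$$

## 3. A perturbed Markov chain

A square matrix is *stochastic* if it is nonnegative and its rows sum to $1$. Let $\mathbf 1$ be the all-ones column vector, and let $\|\cdot\|$ be the $\ell^1$ norm on row vectors.

**Lemma 2.** *Let $P$ be a stochastic matrix with a column whose entries are all positive, and let $p$ be a probability vector with $pP=p$. Let $Q_n=P-B/n+O(n^{-2})$ for a fixed real matrix $B$. Suppose that $v_0,v_1,\dots$ are nonzero, nonnegative row vectors with $v_n=v_{n-1}Q_n$. Then for some $C>0$,*
$$
v_n=C\,n^{-\beta}\bigl(p+O(1/n)\bigr),\qquad\text{where }\ \beta=pB\mathbf 1 .
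$$

**Proof.** Choose $\delta\in(0,1)$ smaller than every entry of the positive column, and put $q=1-\delta$. Subtracting $\delta$ from each entry of that column leaves a nonnegative matrix with row sums $q$. This subtraction does not change $yP$ when $y\mathbf 1=0$. Hence
$$
\|yP\|\le q\,\|y\|\qquad\text{whenever } y\mathbf 1=0.\tag{2}
$$

Write $v_n=m_nx_n$, where $m_n>0$ and $x_n$ is a probability vector. Then $(m_n/m_{n-1})\,x_n=x_{n-1}Q_n$. Summing coordinates gives
$$
\frac{m_n}{m_{n-1}}=1-\frac{x_{n-1}B\mathbf 1}{n}+O(n^{-2}).\tag{3}
$$
In particular this ratio is $1+O(1/n)$, so $x_n=x_{n-1}P+O(1/n)$. By (2) applied to $y=x_{n-1}-p$, there is a constant $K$ with
$$
\|x_n-p\|\le q\,\|x_{n-1}-p\|+K/n\qquad(n\ge1).
$$
Iterating, and splitting the resulting sum at $i=n/2$, we get
$$
\|x_n-p\|\le 2q^n+K\sum_{i=1}^n\frac{q^{\,n-i}}{i}=O(1/n).
$$

Now (3) becomes $m_n/m_{n-1}=1-\beta/n+O(n^{-2})$. The sequence $\log(n^\beta m_n)$ therefore has increments $O(n^{-2})$, so it equals $L+O(1/n)$ for some real number $L$. Take $C=e^L$. $\blacksquare$

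## 4. Proof of the theorem

**The chain.** Put $N=k+3$ and $\mu=2\cos\theta>0$, so that $\lambda=\mu^2$. For integers $a$ let
$$
s_a=\sin a\theta,\qquad u_a=\mu^{-a}s_{a+1}.
$$
Then $u_a>0$ for $a\in S$, and $u_{-1}=u_{k+2}=0$. The identity $s_{b+1}=\mu s_{b+2}-s_{b+3}$ says that $u_b=\lambda(u_{b+1}-u_{b+2})$. By telescoping,
$$
\sum_{b\in S,\ b\ge i}u_b=\lambda\,u_{i+1}\qquad(-1\le i\le k+1).\tag{4}
$$
Define
$$
P(a,b)=[b\ge a-1]\,\frac{u_b}{\lambda u_a}\qquad(a,b\in S).
$$
By (4) with $i=a-1$, the matrix $P$ is stochastic. Its column $b=k$ is positive. By (4) with $i=k-b-1$,
$$
\sum_{a\in S}u_au_{k-a}\,P(a,b)=\frac{u_b}{\lambda}\sum_{a\in S,\ a\le b+1}u_{k-a}=u_bu_{k-b}.
$$
Since $s_{N-i}=s_i$, we have $u_au_{k-a}=\mu^{-k}s_{a+1}s_{a+2}$. So the probability vector
$$
p_a=\frac{s_{a+1}s_{a+2}}{Z},\qquad Z=\sum_{a\in S}s_{a+1}s_{a+2},
$$
satisfies $pP=p$ and $p_a=p_{k-a}>0$. Using $s_0=s_N=0$, we find
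$$
Z=\sum_{i=0}^{N-1}s_is_{i+1}=\frac12\sum_{i=0}^{N-1}\bigl(\cos\theta-\cos(2i+1)\theta\bigr)=\frac N2\cos\theta,\tag{5}
$$
because the $N$ angles $(2i+1)\theta$ are equally spaced around the circle.

**The asymptotic form.** For $j\ge1$ and $a,b\in S$ let
$$
Q_j(a,b)=P(a,b)\Bigl(\frac j{j+1}\Bigr)^{b}\Bigl(1-\varepsilon\,[b>a]\,\frac{j-1}{j^2}\Bigr).
$$
For each sequence $h$ in (1) we have $\prod_{j=1}^nP(h_{j-1},h_j)=\lambda^{-n}$, since the factors $u$ cancel. Lemma 1 therefore says that
$$
t_n=n!\,\lambda^n\,(Q_1Q_2\cdots Q_n)(0,0).
$$
Expanding in $1/j$ gives $Q_j=P-B/j+O(j^{-2})$, where
$$
B(a,b)=P(a,b)\,\bigl(b+\varepsilon\,[b>a]\bigr).
$$
Let $v_n$ be row $0$ of $Q_1\cdots Q_n$. It is nonnegative, and it is nonzero because $Q_j(0,0)=1/\lambda$ for all $j$. Lemma 2 now gives
$$
t_n=Cp_0\;n!\,\lambda^n\,n^{-\beta}\bigl(1+O(1/n)\bigr),\qquad Cp_0>0,
$$
where, using $pP=p$,
$$
\beta=pB\mathbf 1=\sum_{b\in S}b\,p_b\;+\;\varepsilon\sum_{a\in S}p_a\sum_{b>a}P(a,b).\tag{6}
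$$

**The exponent.** The first sum in (6) equals $k/2$, because $p_b=p_{k-b}$.

For the second sum, (4) with $i=a+1$ gives
$$
\sum_{b>a}P(a,b)=\frac{u_{a+2}}{u_a}=\frac{s_{a+3}}{\lambda\,s_{a+1}}.
$$
Using $s_{k+3}=0$, then $s_1s_2=2\sin^2\theta\cos\theta$ and (5), we obtain
$$
\sum_{a\in S}p_a\sum_{b>a}P(a,b)
=\frac1{\lambda Z}\sum_{a=0}^k s_{a+2}s_{a+3}
=\frac{Z-s_1s_2}{\lambda Z}
=\frac1{4\cos^2\theta}\Bigl(1-\frac{4\sin^2\theta}{N}\Bigr).
$$
Substituting $\sin^2\theta=1-\cos^2\theta$ turns this into
$$
\frac1N+\Bigl(\frac14-\frac1N\Bigr)\frac1{\cos^2\theta}=\chi .
$$
Hence $\beta=k/2+\varepsilon\chi$. The cases $\varepsilon=0$ and $\varepsilon=1$ are the two assertions of the theorem. $\blacksquare$

## 5. Remarks

**Remark 1 (meaning of the exponents).** By (6), $k/2$ is the mean level in the stationary chain, and $\chi$ is the probability that a step of the chain goes up. An upward step is a node whose two children are pointers, called a *cherry* in [7]. A cherry at position $j$ repeats an earlier node with probability about $1/j$. This explains the ratio
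$$
\frac{c_{k,n}}{r_{k,n}}\sim\frac{\kappa_k}{\gamma_k}\,n^{-\chi}
$$
of [7, Corollary 3.5], which follows at once from the theorem. Since $\chi=\frac14+\bigl(\frac14-\frac1{k+3}\bigr)\tan^2\theta$, the ratio is $o(n^{-1/4})$ exactly when $k\ge2$.

**Remark 2 (small cases).** For $n=3$ and $k\ge2$, the possible pairs $(h_1,h_2)$ in (1) are $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ and $(2,1)$. They contribute $6+3+4+2+1=16$ relaxed trees and $6+3+3+2+1=15$ compacted trees, which are the known values.

For $k=1$, every entry of $P$ is $1/2$. The mean level is then $1/2$ and an upward step has probability $1/4$, giving the exponents $-1/2$ and $-3/4$. For $k=3$ we get $\lambda=3$ and $\chi=5/18$, so the compacted exponent is $-16/9$. These values agree with [7, Table 1].

**Remark 3 (the algorithmic definition).** Our definition of compacted trees is the one in [7, Section 3] and [6]. In [7, Section 2] they are introduced as the outputs of a procedure. Given a binary tree $T$, the procedure keeps the first occurrence in postorder of each subtree, and replaces edges to later occurrences by pointers to the first. For completeness, here is why the two definitions agree.

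The parent of a first occurrence is a first occurrence, since an earlier copy of the parent's subtree would contain an earlier copy of the child's. So the kept vertices are the nodes of a relaxed tree, and their unfoldings are the distinct subtrees of $T$.

Conversely, take a relaxed tree with distinct unfoldings. The tree $T_n$ is obtained from it by replacing each pointer with a copy of the unfolding of its target. Every subtree of such a copy has occurred earlier, so all first occurrences in $T_n$ are at the original nodes. These nodes carry distinct subtrees, so each of them is a first occurrence. The procedure applied to $T_n$ therefore returns the given relaxed tree.
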